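\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\CM}{\mathcal C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[A short proof of infinite transitivity]{A short proof of infinite transitivity\\ for Calogero-Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuyumzhiyan's theorem that the group generated by triangular automorphisms is collectively infinitely transitive on Calogero-Moser spaces. No earlier transitivity result is used.
\end{abstract}
\maketitle

\section{Introduction}

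A group action is \emph{infinitely transitive} if, for every $m$, the ordered $m$-tuples of distinct points form a single orbit. On an irreducible complex variety these tuples form a connected space, so it is enough to show that all their orbits are open. We do this for Calogero-Moser spaces and their products.

\begin{definition}
For $n\geqslant1$, the $n$th \emph{Calogero-Moser space} is the quotient by simultaneous conjugation
$$
\CM_n:=\{(X,Y)\in\Mat_n(\CC)^2 : \rk([X,Y]+I)=1\}/\!\!/\PGL_n(\CC).
$$
We write $(X,Y)$ both for a pair and for its class, and put $\CM:=\bigsqcup_{n\geqslant1}\CM_n$.
\end{definition}

The space $\CM_n$ completes the phase space of the Calogero-Moser system of $n$ particles; see \cite{Wil,Et} for its basic theory.

\begin{definition}
Let $G$ be the group generated by the \emph{triangular} maps
\begin{equation}\label{triang}
(X,Y)\mapsto(X+p(Y),Y),\qquad (X,Y)\mapsto(X,Y+p(X)),\qquad p\in\CC[z].
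\end{equation}
\end{definition}

These maps commute with conjugation and preserve $[X,Y]$. So $G$ acts on each $\CM_n$, and diagonally on products of these spaces. Berest and Wilson \cite{BW} showed that $\CM_n$ is a single orbit. Berest, Eshmatov and Eshmatov built on this to obtain the following.

\begin{theorem}[{\cite[Theorems 1 and 2]{BEE}}]\label{old}
The group $G$ is doubly transitive on each $\CM_n$. It is transitive on $\CM_{n_1}\times\dots\times\CM_{n_k}$ whenever $n_1,\dots,n_k$ are pairwise distinct.
\end{theorem}

They conjectured that the action has a much stronger property.

\begin{definition}\label{collective}
Let $n_1,\dots,n_k$ be pairwise distinct, and let $\CM_n^{[m]}$ be the variety of ordered $m$-tuples of distinct points of $\CM_n$. The action of $G$ on $\CM_{n_1}\times\dots\times\CM_{n_k}$ is \emph{collectively infinitely transitive} if $G$ is transitive on $\CM_{n_1}^{[m_1]}\times\dots\times\CM_{n_k}^{[m_k]}$ for all $m_1,\dots,m_k$.
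\end{definition}

Kuyumzhiyan \cite{Kuy} proved the conjecture. That proof has three substantial inputs: Theorem~\ref{old}; a lemma from the theory of the KP hierarchy, saying that some $X+p(Y)$ is diagonalizable \cite{Shi,Wil}; and the theorem of Etingof and Ginzburg \cite{EG} that the spectra of $X$ and $Y$ can be prescribed arbitrarily. The case of $\CM_2$ is also treated in \cite{KMN}. Andrist \cite{And} observed that infinite transitivity of the full automorphism group of $\CM_n$ follows from \cite{BW} and the theory of flexible varieties \cite{AFKKZ}, but this does not give the statement for $G$.

We reprove the conjecture in Theorem~\ref{main} without any of these results. We take for granted only that $\CM_n$ is a smooth irreducible symplectic variety and that invariants of matrices are generated by traces. Theorem~\ref{old} and the Berest-Wilson theorem come out as special cases.

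As in \cite{Kuy}, the Chinese remainder theorem lets us move points independently once their $X$-components have disjoint spectra. In \cite{Kuy} this position is reached by means of Theorem~\ref{old}. Our key observation is that it can be reached directly: a suitable characteristic polynomial with two parameters is irreducible and determines the point, so for general parameters it shares no root with the polynomial of another point. We never need to diagonalize a matrix.

\section{Geometry of Calogero-Moser spaces: traces, flows and spectra}

Here are the two standard facts that we use.

\begin{itemize}
\item[(A)] (\cite[Sec.~1]{Wil}, \cite[Lecture~1]{Et}.) The affine variety $\CM_n$ is smooth and irreducible. It is symplectic, being a Hamiltonian reduction of $\Mat_n(\CC)^2$ with the form $\tr(dX\wedge dY)$. In particular, the Hamiltonian flow of a conjugation invariant polynomial on $\Mat_n(\CC)^2$ descends to the Hamiltonian flow of the induced function on $\CM_n$.
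\item[(B)] (\cite{Pr}.) The algebra of conjugation invariant polynomials on $\Mat_n(\CC)^2$ is generated by the traces of words in $X$ and $Y$. Since $\PGL_n(\CC)$ is reductive, these traces also generate $\CC[\CM_n]$.
\end{itemize}

The first lemma is a variant of the known fact that the functions $\tr X^iY^j$ generate $\CC[\CM_n]$, see \cite[Sec.~2]{CEET}. The method of reordering letters with the help of the rank condition and then comparing coefficients appears in \cite[Sec.~5]{AH}.

\begin{lemma}\label{traces}
For any infinite set $S\subset\CC$, the functions $\tr(X+sY)^d$ with $s\in S$ and $d\geqslant1$ generate the algebra $\CC[\CM_n]$. Hence they separate points, and their differentials span every cotangent space of $\CM_n$.
\end{lemma}

\begin{proof}
Let $A$ be the unital subalgebra that they generate, and put $R=[X,Y]+I$. As $R$ has rank one, $\tr(RURV)=\tr(RU)\tr(RV)$ for all matrices $U,V$. We show by induction on $d$ that $\tr W$ and $\tr RW$ lie in $A$ for every word $W$ of length $d$. By (B), this suffices. For $d=0$ both functions are constant.

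Let $d\geqslant1$. For words $U,V$ of total length $d-2$, the induction hypothesis gives
\begin{align*}
\tr(U[X,Y]V)&=\tr(RVU)-\tr(UV)\in A,\\
\tr(RU[X,Y]V)&=\tr(RU)\tr(RV)-\tr(RUV)\in A.
\end{align*}
Thus the classes of $\tr W$ and $\tr RW$ in the vector space $\CC[\CM_n]/A$ depend only on the number $j$ of letters $Y$ in $W$. Call these classes $a_j$ and $b_j$. Take $s\in S$ and put $Z=X+sY$. Since $[X,Y]=[Z,Y]$ and $\tr([Z,Y]Z^d)=0$, we have $\tr RZ^d=\tr Z^d\in A$. Expanding $Z^d$, we get
$$
\sum_{j=0}^d\binom dj s^ja_j=\sum_{j=0}^d\binom dj s^jb_j=0 .
$$
This holds for infinitely many $s$, so all the $a_j$ and $b_j$ vanish.
\end{proof}

Call a tuple of points $(X_1,Y_1),\dots,(X_m,Y_m)$ of $\CM$ \emph{separated} if $X_1,\dots,X_m$ have pairwise disjoint spectra. Each $X_i$ is allowed to have multiple eigenvalues.

\begin{lemma}\label{open}
Let $P=(P_1,\dots,P_m)\in\CM_{l_1}\times\dots\times\CM_{l_m}$ be separated, where the $l_i$ need not be distinct. Then the orbit $G.P$ is open in this product in the classical topology. In particular, $G$ is transitive on each $\CM_n$.
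\end{lemma}

\begin{proof}
For $s\in\CC$ and $q\in\CC[z]$, write $Z=X+sY$ and consider the flow
$$
\varphi_{s,q}^t(X,Y)=\bigl(X-st\,q(Z),\;Y+t\,q(Z)\bigr),\qquad t\in\CC .
$$
It lies in $G$, since it is the conjugate of $(X,Y)\mapsto(X,Y+tq(X))$ by $(X,Y)\mapsto(X+sY,Y)$. For $q=z^{d-1}$, contracting its velocity with $\tr(dX\wedge dY)$ gives $-\tr(Z^{d-1}dZ)$. By (A), this velocity is, up to a nonzero constant, the Hamiltonian vector field of $\tr(X+sY)^d$ on each $\CM_n$.

Write $P_i=(X_i,Y_i)$. Let $S$ be the set of those $s$ for which the characteristic polynomials $\chi_i$ of the matrices $X_i+sY_i$ are pairwise coprime. It is open and contains $0$, so it is infinite. Given an index $i$, a number $s\in S$ and $d\geqslant1$, choose $q$ by the Chinese remainder theorem so that
$$
q\equiv z^{d-1}\pmod{\chi_i},\qquad q\equiv0\pmod{\chi_j}\quad\text{for }j\neq i .
$$
Then $\varphi^t_{s,q}$ fixes $P_j$ for $j\ne i$, and moves $P_i$ just as $\varphi^t_{s,z^{d-1}}$ does. By Lemma~\ref{traces} and the nondegeneracy of the symplectic form, the velocities obtained as $s$ and $d$ vary span $T_{P_i}\CM_{l_i}$.

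We can therefore pick flows $\varphi_1,\dots,\varphi_N$ in $G$ whose velocities at $P$ form a basis of $\bigoplus_iT_{P_i}\CM_{l_i}$. By the inverse function theorem, the image of $(t_1,\dots,t_N)\mapsto\varphi_1^{t_1}\cdots\varphi_N^{t_N}.P$ contains a neighbourhood of $P$. An orbit with an interior point is open.

For $m=1$ the hypothesis is vacuous. So all orbits in the connected space $\CM_n$ are open, and there is only one.
\end{proof}

\begin{remark}
For $m=1$, the idea of deducing transitivity from Hamiltonians that generate the coordinate ring is due to Chen, Eshmatov, Eshmatov and Tikaradze \cite{CEET}, who obtain Poisson generators using Cherednik algebras. An infinitesimal version goes back to \cite{Gi,BL}.
\end{remark}

The next lemma takes the place of Theorem~\ref{old}. As in \cite{BEE}, we start by moving one point to a pair of nilpotent matrices.

\begin{lemma}\label{pair}
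For any two distinct points $P,P'\in\CM$ there is $g\in G$ such that $(g.P,\,g.P')$ is separated.
\end{lemma}

\begin{proof}
Let $P=(X,Y)\in\CM_n$ and $P'=(X',Y')\in\CM_{n'}$ with $n\geqslant n'$. By the last assertion of Lemma~\ref{open}, we may assume that, in a basis $e_0,\dots,e_{n-1}$,
$$
Xe_i=e_{i+1},\qquad Ye_i=i\,e_{i-1}\qquad(e_{-1}=e_n=0).
$$
This pair does lie in $\CM_n$, because $[X,Y]+I=\mathrm{diag}(0,\dots,0,n)$. Apply to both points the triangular map $(X,Y)\mapsto(X+sY+tY^{n-1},Y)$. The characteristic polynomials of the new $X$-components are
$$
F=\det(\lambda I-X-sY-tY^{n-1}),\qquad F'=\det\bigl(\lambda I-X'-sY'-t(Y')^{n-1}\bigr).
$$
They belong to $\CC[\lambda,s,t]$ and are monic in $\lambda$, of degrees $n$ and $n'$.

The matrix $X+tY^{n-1}$ sends $e_0\mapsto e_1\mapsto\dots\mapsto e_{n-1}\mapsto(n-1)!\,t\,e_0$. Therefore
$$
F(\lambda,0,t)=\lambda^n-(n-1)!\,t,
$$
which is irreducible. So is $F$: in a nontrivial factorization of $F$ both factors could be taken monic of positive degree in $\lambda$, and they would remain so at $s=0$.

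Suppose that $F$ and $F'$ have a common root $\lambda$ for every $(s,t)$. Then their resultant in $\lambda$ vanishes identically, so they have a nonconstant common factor, and hence $F$ divides $F'$. As $n\geqslant n'$, we get $n=n'$ and $F=F'$. Setting $t=0$ shows that $\tr(X+sY)^d=\tr(X'+sY')^d$ for all $s$ and $d$. Lemma~\ref{traces} now gives $P=P'$, a contradiction.
\end{proof}

\section{Main result}

\begin{theorem}[{\cite[Theorem 3]{Kuy}}]\label{main}
a) The group $G$, and hence the automorphism group of $\CM_n$, is infinitely transitive on $\CM_n$ for every $n\geqslant 1$.

b) For pairwise distinct $n_1,\dots,n_k$, the action of $G$ on $\CM_{n_1}\times\dots\times\CM_{n_k}$ is collectively infinitely transitive.
\end{theorem}

Part a) is the case $k=1$ of part b), so one proof serves for both.

\begin{proof}
Put $M=\CM_{n_1}^{[m_1]}\times\dots\times\CM_{n_k}^{[m_k]}$ and $m=m_1+\dots+m_k$. Since the $n_i$ are pairwise distinct, an element of $M$ is a tuple $P=(P_1,\dots,P_m)$ of distinct points of $\CM$.

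\smallskip
Step 1. \emph{The orbit of any $P\in M$ contains a separated tuple.} We use the rescaling device of \cite{Kuy}. For each $i<j$, Lemma~\ref{pair} gives $g_{ij}\in G$ that separates $P_i$ and $P_j$. Write each $g_{ij}$ as a word in the maps \eqref{triang}, and concatenate all these words. Let $p_1,\dots,p_r$ be the polynomials that occur. Replacing them by $t_1p_1,\dots,t_rp_r$ defines a family $g_t\in G$, $t\in\CC^r$. It contains every $g_{ij}$: set the parameters in the word of $g_{ij}$ equal to $1$, and the others equal to $0$.

Let $\rho_{ij}(t)$ be the resultant of the characteristic polynomials of the $X$-components of $g_t.P_i$ and $g_t.P_j$. This is a polynomial in $t$, and it is nonzero by the choice of $g_{ij}$. For any $t$ with $\prod_{i<j}\rho_{ij}(t)\neq0$, the tuple $g_t.P$ is separated.

\smallskip
Step 2. \emph{There is only one orbit.} By Step 1 and Lemma~\ref{open}, every orbit in $M$ is open in the classical topology. But $M$ is a Zariski open subset of the irreducible variety $\CM_{n_1}^{m_1}\times\dots\times\CM_{n_k}^{m_k}$, so it is connected in that topology. Hence $M$ is a single orbit.
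\end{proof}

\emph{Final remarks.}
For $k\geqslant2$, the group $G$ is not doubly transitive on the product $\CM_{n_1}\times\dots\times\CM_{n_k}$ in the ordinary sense, since two points that share a coordinate keep sharing it. However, Theorem~\ref{main} implies that the full automorphism group of the product is infinitely transitive in the ordinary sense.

Indeed, take $m$ distinct points of the product and fix $i$. Consider the automorphism $X_i\mapsto X_i+fI$, where $f$ is a regular function of the other $k-1$ coordinates (a \emph{replica} in the terminology of \cite{AFKKZ}). Two of our points that agree in those coordinates have different $i$th coordinates, and these stay different. For a general $f$, any two points that do not agree in those coordinates acquire different values of $\tr X_i$. Doing this for $i=1,\dots,k$ in turn moves the tuple into $\CM_{n_1}^{[m]}\times\dots\times\CM_{n_k}^{[m]}$, where $G$ is transitive.

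\end{document}
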